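\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newenvironment{proof}{\noindent {\it Proof.~~}\ }{\  \rule{1mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{On iterated image size for relations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a locally finite reflexive relation on a nonempty set, and let $j\ge 1$.
Assume that the only directed cycles of length at most $j$ are the loops.
We prove that some vertex $v$ satisfies
$$|\Gamma^{j}(v)|\ge |\Gamma^{j-1}(v)|+|\Gamma(v)|-1.$$
Hamidoune obtained this inequality for point-symmetric relations. The case $j=2$ is
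Seymour's second neighbourhood conjecture, recently proved by OpenAI.

The inequality follows from a theorem on two arbitrary relations, which settles the two-colour
case of the rainbow conjecture of Seymour and Sullivan. It also implies the
Caccetta-H\"aggkvist conjecture for digraphs in which balls of equal radius have equal size.
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite subsets of a group with $A\cap B^{-1}=\{1\}$. A theorem of
Kemperman \cite{Kemp} asserts that $|AB|\ge |A|+|B|-1$. Repeated use of this inequality shows that
a finite Cayley digraph with outdegree $r$ and girth $g$ has at least $1+r(g-1)$ vertices.
The same bound was conjectured by Behzad, Chartrand and Wall \cite{BCW} for every digraph whose
indegrees and outdegrees equal $r$, and by Caccetta and H\"aggkvist \cite{CH} for every digraph with
minimum outdegree $r$. Hamidoune \cite{HEJC} established it for vertex-transitive digraphs.

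In \cite{Ham}, Hamidoune derived this bound from a local inequality. If $\Gamma$ is a
point-symmetric, reflexive and locally finite relation with $\Gamma^j(v)\cap\Gamma^-(v)=\{v\}$, then
\begin{equation}\label{eqham}
|\Gamma^{j}(v)|\ge |\Gamma^{j-1}(v)|+|\Gamma(v)|-1.
\end{equation}
He later showed \cite{HMos}, again for point-symmetric relations, that
$|\Gamma(F)|\ge |F|+|\Gamma(v)|-1$ for every finite set $F$ with $F\cap\Gamma^-(v)=\{v\}$.

In the absence of symmetry one can only ask for (\ref{eqham}) to hold at some vertex.
For $j=2$ this is Seymour's second neighbourhood conjecture: a finite digraph without loops or
cycles of length two has a vertex with at least as many vertices at distance two as at distance one.
Fisher \cite{Fisher} proved it for tournaments, and Seacrest \cite{Sea} reduced it to a statement
on sets of vertices. The conjecture was proved in 2026 by OpenAI \cite{OAI}, and a shorter proof was
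then given by Bourneuf, Charbit, Coulomb and Thomass\'e \cite{BCCT}.
This theorem compares a relation with its square. Applied to a power of $\Gamma$, it compares
$\Gamma^{2i}$ with $\Gamma^i$, whereas (\ref{eqham}) involves two different factors as soon as $j\ge 3$.

Different factors are the subject of the following conjecture. A path or a cycle is called
{\em rainbow} if its arcs can be taken from sets $E_i$ with pairwise distinct indices.

\begin{conj}[Seymour and Sullivan, {\cite[Conjecture 6.1]{Sul}}]\label{rainbow}
Let $(V,E_1),\dots,(V,E_k)$ be digraphs on a finite nonempty set $V$, with no rainbow directed cycle.
Then there is a vertex $v$ such that the number of other vertices reached from $v$ by rainbow
paths is at least the sum of the $k$ outdegrees of $v$.
\end{conj}

According to \cite{Sul}, it holds for Cayley digraphs on a common group, and when all the digraphs but
one have outdegrees at most one. The theorem of \cite{OAI} is the case $k=2$, $E_1=E_2$.
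We prove the whole case $k=2$, and we allow $V$ to be infinite. Our main result
(Theorem \ref{main}) reads as follows:

\medskip
{\em Let $\Gamma_1$ and $\Gamma_2$ be locally finite reflexive relations on a nonempty set $V$, with
$\Gamma_1(x)\cap\Gamma_2^-(x)=\{x\}$ for all $x$. Then some vertex $v$ satisfies
$$|\Gamma_1(\Gamma_2(v))\cup\Gamma_2(\Gamma_1(v))|\ge |\Gamma_1(v)|+|\Gamma_2(v)|-1.$$}

Taking $\Gamma_1=\Gamma^{j-1}$ and $\Gamma_2=\Gamma$, we obtain (\ref{eqham}) at some vertex of every
locally finite reflexive relation with girth greater than $j$. This contains both the main theorem
of \cite{Ham} and the second neighbourhood theorem. To our knowledge it is new for every $j\ge 3$.
The vertex may depend on $j$, so the conjectures of \cite{BCW,CH} do not follow in general. They do
follow when point-symmetry is weakened to a condition on the sizes of balls (Corollary \ref{corCH}).

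We do not assume the second neighbourhood theorem, but we borrow from its proof.
Lemma \ref{finite} adapts to two relations the arc deletion argument of Seacrest \cite[Lemma 4]{Sea},
in the sharper form of \cite[Lemma 2.2]{OAI}. Proposition \ref{rank} was suggested by the pruning
argument of \cite{OAI}, which already uses matrices of maximum rank supported on a relation,
their commuting actions on the two coordinates of $V\times V$, and the complement of a second image.
The additional ingredients are a choice of arc lengths, the matrix equation $Y_1X_2=Y_2X_1$, and a
comparison of alternating forms which forces a determinant to be constant.

\section{Terminology}

Our notation follows \cite{Ham}. A {\em relation} is a pair $\Gamma=(V,E)$ with $E\subset V\times V$.
It is {\em reflexive} when $E$ contains $\Delta=\{(x,x):x\in V\}$. We put $\Gamma(x)=\{y:(x,y)\in E\}$ and
$\Gamma(S)=\bigcup_{x\in S}\Gamma(x)$. Powers are given by $\Gamma^0(x)=\{x\}$ and
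$\Gamma^{i+1}(x)=\Gamma(\Gamma^i(x))$. For $F\subset V\times V$ we put $F^-=\{(y,x):(x,y)\in F\}$, and
$\Gamma^-=(V,E^-)$.

The relation $\Gamma$ is {\em locally finite} when every $\Gamma(x)$ is finite, {\em regular} of degree
$r$ when every $\Gamma(x)$ has $r$ elements, and {\em point-symmetric} when its automorphisms act
transitively on $V$. Its {\em girth} $g(\Gamma)$ is the least length of a directed cycle other than a
loop, and is infinite if there is no such cycle. For reflexive $\Gamma$ and $j\ge1$, the condition
$g(\Gamma)>j$ means that $\Gamma^{j-1}(x)\cap\Gamma^-(x)=\{x\}$ for all $x$.

An {\em admissible pair} consists of two locally finite reflexive relations $\Gamma_1=(V,E_1)$ and
$\Gamma_2=(V,E_2)$ on a nonempty set $V$ such that $E_1\cap E_2^-=\Delta$. For such a pair we write
$$A_i=E_i\setminus\Delta,\qquad \Omega(x)=\Gamma_1(\Gamma_2(x))\cup\Gamma_2(\Gamma_1(x)).$$
An {\em arc} is a triple $(x,y,i)$ with $(x,y)\in A_i$. It goes from its {\em origin} $x$ to $y$ and has
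{\em colour} $i$. The set of arcs is denoted by $\mathcal A$. Thus an element of $A_1\cap A_2$ gives two arcs.

A {\em route} is either a single arc or a sequence of two consecutive arcs of different colours.
By admissibility, a route never ends at its origin. If there is a route from $x$ to $z$, we call $(x,z)$ a
{\em target} with origin $x$. The set of targets is
$$W=\{(x,z): z\in\Omega(x)\setminus\{x\}\}.$$
The {\em deficiency} of $x$ is
$$\delta(x)=|\Gamma_1(x)|+|\Gamma_2(x)|-1-|\Omega(x)|.$$
It equals the number of arcs with origin $x$ minus the number of targets with origin $x$.

\section{Deficient pairs}

An admissible pair is {\em deficient} if $\delta(x)\ge1$ for every $x$. Our aim is to show that no such
pair exists. Deleting arcs preserves admissibility and creates no target. A deficient pair is
{\em minimal} if the deletion of any nonempty set of arcs leaves a pair which is not deficient.

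\begin{lemma}\label{finite}
If a deficient pair exists, then there is a minimal deficient pair on a finite set.
\end{lemma}

\begin{proof}
Consider the pairs obtained from a given deficient pair by deleting arcs. The deficiency of $x$ in any of
them depends only on which arcs survive from a fixed finite set, namely the arcs with origin in
$\Gamma_1(x)\cup\Gamma_2(x)$. So the intersection of a chain of deficient pairs is deficient.
By Zorn's Lemma we may assume that $(\Gamma_1,\Gamma_2)$ is minimal.

Choose a finite nonempty set $S\subset V$ minimizing $|\Gamma_2(S)\setminus S|$. Put
$N_i=\Gamma_i(S)\setminus S$ and $N=(N_1,N_2)$. For $B=(B_1,B_2)$ with $B_i\subset N_i$, define
$$Z(B)=S\cup\Gamma_2(B_1)\cup\Gamma_1(B_2),\qquad f(B)=|Z(B)|-|B_1|-|B_2|.$$

We claim that $f$ attains its minimum only at $N$. Let $B\ne N$. For $i=1,2$, delete all arcs of colour
$i$ from $S$ to $N_i\setminus B_i$, and use primes for the resulting pair. At least one arc is deleted.
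By minimality, some vertex $v$ is the origin of more deleted arcs than lost targets. In particular
$v\in S$. With $C_i=\Gamma_i(v)\cap(N_i\setminus B_i)$, we have
$$|\Omega(v)\setminus\Omega'(v)|<|C_1|+|C_2|.$$
Moreover
$$\Gamma_2'(\Gamma_1'(v))\subset\Gamma_2'(S\cup B_1)\subset S\cup B_2\cup\Gamma_2(B_1)\subset Z(B),$$
and likewise with the colours exchanged. Hence $\Omega'(v)\subset Z(B)$. Put
$B^*=(B_1\cup C_1,B_2\cup C_2)$. Since $\Gamma_2(C_1)\cup\Gamma_1(C_2)\subset\Omega(v)$, we get
$Z(B^*)\setminus Z(B)\subset\Omega(v)\setminus\Omega'(v)$. Therefore $f(B^*)<f(B)$, which proves the claim.

Suppose that $N\neq(\emptyset,\emptyset)$. Then $f(N)<f(\emptyset,\emptyset)=|S|$. The set $Z(N)$ contains
$S\cup N_2\cup\Gamma_2(N_1)=\Gamma_2(\Gamma_1(S))$, so
$$|\Gamma_2(\Gamma_1(S))|<|S|+|N_1|+|N_2|=|\Gamma_1(S)|+|\Gamma_2(S)\setminus S|.$$
Thus the set $\Gamma_1(S)$ contradicts the choice of $S$.

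It follows that no arc leaves $S$. The restriction of the pair to $S$ is therefore deficient, and deleting
arcs from it, if necessary, makes it minimal.
\end{proof}

Given a function $\ell$ on the arcs, the {\em length} $\ell(\rho)$ of a route $\rho$ is the sum of the values
of $\ell$ on its arcs. A route is {\em shortest} if no route for the same target has smaller length.

The next proof constructs an equilibrium of the kind familiar in traffic assignment. It uses Hall's
marriage theorem and Kakutani's theorem \cite{Kak}: if a map with closed graph assigns to each point of a
nonempty compact convex set $\mathcal C\subset\mathbb R^q$ a nonempty convex subset of $\mathcal C$, then some
point belongs to the subset assigned to it.

\begin{proposition}\label{lengths}
For a minimal deficient pair on a finite set, there are a function $\ell:\mathcal A\to[1,\infty)$ and an
injection $\mu:W\to\mathcal A$ such that, for every target $t$, the arc $\mu(t)$ is the first arc of a
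shortest route for $t$.
\end{proposition}

\begin{proof}
Put $m=|\mathcal A|$, $K=2^{m+1}$ and $\mathcal L=[1,K]^{\mathcal A}$. Let $\mathcal P$ be the set of
nonnegative functions $p$ on the routes whose sum over the routes for each target is $1$.
The {\em load} $c_p(e)$ of an arc $e$ is the sum of $p(\rho)$ over the routes $\rho$ whose first arc is $e$.

Assign to $(\ell,p)\in\mathcal L\times\mathcal P$ the set of all $(\ell',p')$ such that $\ell'$ maximizes
$\sum_e\ell'(e)(c_p(e)-1)$ on $\mathcal L$ and $p'$ minimizes $\sum_\rho p'(\rho)\ell(\rho)$ on $\mathcal P$.
This set is nonempty and convex, and the graph is closed by continuity. Kakutani's theorem gives a point
$(\ell,p)$ with the following properties:
\begin{itemize}
\item[(a)] if $p(\rho)>0$, then $\rho$ is shortest;
\item[(b)] if $c_p(e)>1$, then $\ell(e)=K$;
\item[(c)] if $c_p(e)<1$, then $\ell(e)=1$.
\end{itemize}

Assume that some arc has length $K$. There are $m-1$ other arcs, so one of the $m$ intervals
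$(2^h,2^{h+1}]$, $0\le h<m$, contains no value of $\ell$. Write this interval as $(s,2s]$, and call an arc
{\em long} if its length exceeds $2s$. Long arcs exist, and by (c) each has load at least $1$.
All other arcs have length at most $s$.

Delete the long arcs. Let $\rho$ be a route with $p(\rho)>0$ whose first arc is long. By (a), every route for
the target of $\rho$ has length greater than $2s$, and hence contains a long arc. This target is therefore
lost. Each target carries total mass $1$. So for every $x$, the number of lost targets with origin $x$ is at
least the total load of the long arcs with origin $x$, which is at least the number of these arcs.
No deficiency decreases, contrary to minimality.

Hence no arc has length $K$, and by (b) all loads are at most $1$. Let $W_0\subset W$, and let $\mathcal A_0$ be
the set of first arcs of shortest routes for targets in $W_0$. By (a),
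$$|W_0|\le\sum_{e\in\mathcal A_0}c_p(e)\le|\mathcal A_0|.$$
Hall's theorem now provides $\mu$.
\end{proof}

\section{Matrices}

In this section $(\Gamma_1,\Gamma_2)$ is an admissible pair on a finite set $V$. For $F\subset V\times V$, let
$M(F)$ be the space of real $V\times V$ matrices vanishing outside $F$. Put
$$\mathcal M=M(A_1)\times M(A_2),\qquad \mathcal X=(I,I)+\mathcal M,$$
where $I$ is the identity matrix. The vector space $\mathcal M$ and the affine space $\mathcal X$ have one
coordinate for each arc. For $X=(X_1,X_2)\in\mathcal X$ and any pair of matrices $Y=(Y_1,Y_2)$, define
$$\Theta_X(Y)=Y_1X_2-Y_2X_1.$$
If $H\in\mathcal M$, then a nonzero product $H_i(x,y)X_{3-i}(y,z)$ yields a route from $x$ to $z$.
So $\Theta_X$ maps $\mathcal M$ linearly into $M(W)$.

\begin{lemma}\label{solve}
Suppose that the pair is minimal deficient. Then there is a nonempty open set $\mathcal O\subset\mathcal X$
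such that every $X\in\mathcal O$ has the following properties:
\begin{itemize}
\item[(i)] $X_1$ is invertible;
\item[(ii)] $\Theta_X(\mathcal M)=M(W)$;
\item[(iii)] there is a $Y\in\mathcal X$ such that $\Theta_X(Y)=0$ and $Y_1$ is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\ell$ and $\mu$ from Proposition \ref{lengths}, and let $d(t)$ be the length of a shortest route for
$t$. The matrix of $\Theta_X:\mathcal M\to M(W)$ has rows indexed by targets and columns indexed by arcs.
Its entry in row $(x,z)$ and column $(x,y,i)$ is $(-1)^{i-1}X_{3-i}(y,z)$. The entry is zero when the target
and the arc have different origins. Let $J(X)$ be the square submatrix formed by the columns in $\mu(W)$.

We look for $Y=(I,I)+H$, where $H\in\mathcal M$ has coordinates $h=(h_e)_{e\in\mu(W)}$ and vanishes on the
other arcs. The equation $\Theta_X(Y)=0$ becomes
\begin{equation}\label{eqsys}
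J(X)\,h=X_1-X_2,
\end{equation}
the right side being read as a vector indexed by $W$.

Let $\xi=(\xi_e)_{e\in\mathcal A}$ be real parameters and let $0<\tau<1$. Let $X^\tau\in\mathcal X$ have
coordinate $\xi_e\tau^{\ell(e)}$ at each arc $e$. Put $\xi_\rho=1$ if the route $\rho$ is a single arc, and
$\xi_\rho=\xi_{e'}$ if it has second arc $e'$. Form $J_\tau$ from $J(X^\tau)$ by multiplying each column $e$ by
$\tau^{\ell(e)}$ and dividing each row $t$ by $\tau^{d(t)}$. There is at most one route $\rho$ for $t$ with first
arc $e$. The entry $(t,e)$ of $J_\tau$ is
$$\pm\,\xi_\rho\,\tau^{\ell(\rho)-d(t)}$$
if this route exists, and zero otherwise. As $\tau\to0$, the matrix $J_\tau$ tends to the matrix $J_0$ which
has entry $\pm\xi_\rho$ when $\rho$ exists and is shortest, and zero elsewhere.

We check that $\det J_0$ is a nonzero polynomial in $\xi$, by the usual link between matchings and
determinants \cite{Edm}. Since $\mu$ preserves origins, $J_0$ is block diagonal, with one square block for each
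origin. Within a block each variable $\xi_{e'}$ occurs at most once, because the origin and the second arc
determine the route. Also each column has at most one nonzero constant entry. Hence distinct nonzero terms
in the expansion of the determinant of a block have distinct monomials. The injection $\mu$ supplies a nonzero
term for each block. So $\det J_0$ is, up to sign, a product of nonzero polynomials.

Fix $\xi$ with $\det J_0\neq0$. For small $\tau$, the matrix $J_\tau$ is invertible and its inverse stays bounded.
An arc is a route, so the entry of $X_1^\tau-X_2^\tau$ at a target $t$ is $O(\tau^{d(t)})$. For $X=X^\tau$, the
system (\ref{eqsys}) therefore says that $J_\tau$ sends the vector $(\tau^{-\ell(e)}h_e)$ to a bounded vector.
Thus $h_e=O(\tau^{\ell(e)})$. Since $\ell\ge1$, both $X^\tau$ and the corresponding $Y$ tend to $(I,I)$.

We conclude that $X_1$, $J(X)$ and $Y_1$ are all invertible at some point $X$. The solution of (\ref{eqsys}) is
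continuous in $X$ near that point, so the three matrices stay invertible on an open neighbourhood $\mathcal O$.
The invertibility of $J(X)$ gives (ii).
\end{proof}

Put
$$Q=\{(x,y)\in V\times V: x\notin\Omega(y)\}.$$
Note that $Q\cap\Delta=\emptyset$. To each $X\in\mathcal X$ we attach the bilinear form on $M(Q)$ given by
$$\beta_X(T,T')=\tr(TX_1T'X_2)-\tr(TX_2T'X_1).$$

\begin{proposition}\label{rank}
Let $X,Y\in\mathcal X$ satisfy $\Theta_X(Y)=0$ and $\rk\beta_Y\le\rk\beta_X$. Then the space
$$\mathcal K_Y=\{T\in M(Q):(TY_1,TY_2)\in\mathcal M\}$$
has dimension at least $|\mathcal A|-|W|$.
\end{proposition}

\begin{proof}
Let $U$ be the complement of $E_1\cup E_2^-$ in $V\times V$. By admissibility, the sets
$\Delta,A_1,A_2^-,U$ partition $V\times V$. So do the sets $\Delta,W^-,Q$. Hence
\begin{equation}\label{eqcount}
|Q|-|U|=|\mathcal A|-|W|.
\end{equation}

Let $T\in M(Q)$, $Z_1\in M(E_1)$ and $Z_2\in M(E_2)$. Both $Z_1Z_2$ and $Z_2Z_1$ lie in $M(\Delta\cup W)$, so
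$$\tr(TZ_1Z_2)=\tr(TZ_2Z_1)=0.$$
Let $Z_2$ run over the matrices in $M(E_2)$ with a single nonzero entry. By cyclicity of the trace, $TZ_1$ and
$Z_1T$ vanish on $E_2^-$. In the same way $TZ_2$ and $Z_2T$ vanish on $E_1^-$. In other words,
\begin{equation}\label{eqsupp}
TZ_1,\ Z_1T\in M(A_1\cup U),\qquad TZ_2,\ Z_2T\in M(A_2\cup U^-).
\end{equation}
Write $P|_F$ for the matrix obtained from $P$ by replacing the entries outside $F$ by zero.
Since $(A_1\cup U)\cap(A_2\cup U^-)^-=U$, we have
\begin{equation}\label{eqtrace}
\tr(P_1P_2)=\tr\big((P_1|_U)(P_2|_{U^-})\big)
\quad\mbox{for } P_1\in M(A_1\cup U),\ P_2\in M(A_2\cup U^-).
\end{equation}

The space $\mathcal S=M(U)\times M(U^-)$ has dimension $2|U|$ and carries the nondegenerate alternating form
$$\omega(P,P')=\tr(P_1P_2')-\tr(P_2P_1').$$
Define linear maps $R,L:M(Q)\to\mathcal S$ by
$$R(T)=\big((TY_1)|_U,\ (TY_2)|_{U^-}\big),\qquad L(T)=\big((X_1T)|_U,\ (X_2T)|_{U^-}\big).$$
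By (\ref{eqsupp}), the kernel of $R$ is $\mathcal K_Y$. By (\ref{eqsupp}) and (\ref{eqtrace}),
\begin{align*}
\omega(R(T),R(T'))&=\tr(TY_1T'Y_2)-\tr(TY_2T'Y_1)=\beta_Y(T,T'),\\
\omega(L(T),L(T'))&=\tr(X_1TX_2T')-\tr(X_2TX_1T')=-\beta_X(T,T'),\\
\omega(R(T),L(T'))&=\tr\big(T(Y_1X_2-Y_2X_1)T'\big)=0.
\end{align*}

Let $\mathcal R$ be the image of $R$, and let $\mathcal R^\perp$ be its orthogonal with respect to $\omega$.
Put $a=\dim\mathcal R$ and $b=\dim(\mathcal R\cap\mathcal R^\perp)$. The restrictions of $\omega$ to $\mathcal R$
and to $\mathcal R^\perp$ both have radical $\mathcal R\cap\mathcal R^\perp$. Their ranks are therefore $a-b$ and
$2|U|-a-b$.

The first identity gives $\rk\beta_Y=a-b$. By the third, the image of $L$ lies in $\mathcal R^\perp$, and then
the second gives $\rk\beta_X\le 2|U|-a-b$. The hypothesis on the ranks now yields $a\le|U|$. Hence
$\dim\mathcal K_Y=|Q|-a\ge|Q|-|U|$, and (\ref{eqcount}) completes the proof.
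\end{proof}

\section{Iterated image size}

\begin{theorem}\label{main}
Let $\Gamma_1$ and $\Gamma_2$ be locally finite reflexive relations on a nonempty set $V$, with
$\Gamma_1(x)\cap\Gamma_2^-(x)=\{x\}$ for all $x\in V$. Then there is a $v\in V$ such that
$$|\Gamma_1(\Gamma_2(v))\cup\Gamma_2(\Gamma_1(v))|\ge |\Gamma_1(v)|+|\Gamma_2(v)|-1.$$
\end{theorem}

\begin{proof}
A counterexample is a deficient pair. By Lemma \ref{finite}, we may assume that it is minimal and that $V$ is
finite. Let $\mathcal O$ be the open set given by Lemma \ref{solve}.

The minors of the matrix of $\beta_X$ are polynomials in $X$, and a nonzero polynomial on $\mathcal X$ cannot
vanish throughout $\mathcal O$. So we can fix $X\in\mathcal O$ such that
\begin{equation}\label{eqmax}
\rk\beta_Y\le\rk\beta_X\quad\mbox{for all } Y\in\mathcal X.
\end{equation}
Put $\mathcal N=\{H\in\mathcal M:\Theta_X(H)=0\}$. By Lemma \ref{solve}(ii),
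$$\dim\mathcal N=|\mathcal A|-|W|.$$
By Lemma \ref{solve}(iii), there is a $Y^*\in\mathcal X$ with $\Theta_X(Y^*)=0$ and $\det Y_1^*\neq0$.

We first prove that
\begin{equation}\label{eqdet}
\det(Y_1^*+H_1)=\det Y_1^*\quad\mbox{for all } H\in\mathcal N.
\end{equation}
Let $Y\in Y^*+\mathcal N$ be such that $Y_1$ is invertible. Since $\Theta_X(TY_1,TY_2)=T\,\Theta_X(Y)=0$, the map
$T\mapsto(TY_1,TY_2)$ is a linear injection of $\mathcal K_Y$ into $\mathcal N$. By (\ref{eqmax}) and
Proposition \ref{rank}, we have $\dim\mathcal K_Y\ge\dim\mathcal N$, so this map is onto. Thus for every
$H\in\mathcal N$, the matrix $H_1Y_1^{-1}$ belongs to $M(Q)$, and in particular its diagonal is zero. It follows that
$$\frac{d}{ds}\det(Y_1+sH_1)\Big|_{s=0}=\det Y_1\cdot\tr(H_1Y_1^{-1})=0.$$
So the polynomial $H\mapsto\det(Y_1^*+H_1)$ on $\mathcal N$ has zero differential on a neighbourhood of $0$.
It is therefore constant, and (\ref{eqdet}) holds.

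Next, the equation $\Theta_X(H)=0$ on $\mathcal M$ splits into separate homogeneous linear systems, one for each
vertex $x$. The system at $x$ has an unknown for each arc with origin $x$ and an equation for each target with
origin $x$. Since $\delta(x)\ge1$, it has a nonzero solution. Together these solutions form an $H\in\mathcal N$
such that, for every $x$, row $x$ of $H_1$ or row $x$ of $H_2$ is nonzero. As $H_2=H_1X_2X_1^{-1}$, no row of
$H_1$ is zero. Hence the matrix
$$T=H_1(Y_1^*)^{-1}$$
has no zero row, and we saw above that its diagonal is zero. For every diagonal matrix $D$ we have
$(DH_1,DH_2)\in\mathcal N$. So (\ref{eqdet}) gives
\begin{equation}\label{eqone}
\det(I+DT)=1.
\end{equation}

The nonzero entries of $T$ define a finite loopless digraph in which every vertex has positive outdegree.
Let $x_1,\dots,x_k$ be the successive vertices of a directed cycle of this digraph, with $k$ as small as possible.
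Then $k\ge2$, and the only nonzero entries of $T$ with both indices on the cycle are
$T(x_1,x_2),\dots,T(x_k,x_1)$. Let $D$ have diagonal entry $1$ at the vertices of the cycle and $0$ elsewhere. Then
$$\det(I+DT)=1+(-1)^{k-1}T(x_1,x_2)\cdots T(x_k,x_1)\neq1,$$
contradicting (\ref{eqone}).
\end{proof}

The set $\Omega(v)\setminus\{v\}$ consists of the ends of the nontrivial rainbow paths starting at $v$. So, after
adding loops, Theorem \ref{main} gives the following.

\begin{corollary}
Conjecture \ref{rainbow} holds for $k=2$.
\end{corollary}

In the theorems of Kemperman \cite{Kemp} and Hamidoune \cite{HMos} a single order of composition suffices.
Without symmetry both orders are needed. Indeed, Thomassen constructed, for every $r$, a finite digraph with
minimum outdegree at least $r$ in which no vertex $x$ lies on three directed cycles pairwise meeting only in $x$
(see \cite[Theorem 5.2]{Sul}). By Menger's Theorem, some set $C_x$ of at most two vertices other than $x$ meets
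every directed cycle through $x$. Let $\Gamma_2$ be this digraph with loops added, and let $\Gamma_1(x)$ be the set
of vertices reached from $x$ by paths avoiding $C_x$, including $x$. The pair is admissible, but
$|\Gamma_2(\Gamma_1(x))|\le|\Gamma_1(x)|+2$ and $|\Gamma_2(x)|-1\ge r$ for every $x$.

We now return to the powers of a single relation.

\begin{corollary}\label{iterated}
Let $\Gamma$ be a locally finite reflexive relation on a nonempty set $V$, and let $i,j$ be integers with
$1\le i\le j<g(\Gamma)$. Then there is a $v\in V$ such that
$$|\Gamma^{j}(v)|\ge|\Gamma^{j-i}(v)|+|\Gamma^{i}(v)|-1.$$
In particular (\ref{eqham}) holds at some vertex.
\end{corollary}

\begin{proof}
Suppose that $y\in\Gamma^{j-i}(x)$ and $x\in\Gamma^i(y)$, with $y\neq x$. We get a closed walk of length $j$ through
$x$ and $y$, and hence a directed cycle of length between $2$ and $j$. This is excluded. So Theorem \ref{main}
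applies to $\Gamma_1=\Gamma^{j-i}$ and $\Gamma_2=\Gamma^i$, and both compositions equal $\Gamma^j$.
\end{proof}

If $\Gamma$ is point-symmetric and $\Gamma^j(v)\cap\Gamma^-(v)=\{v\}$, then $g(\Gamma)>j+1$, and an inequality valid
at one vertex is valid at all of them. So the case $i=1$ contains the main theorem of \cite{Ham}.

Corollary \ref{iterated} is sharp. Equality holds at every vertex for $\Gamma(x)=\{x,x+1,\dots,x+r\}$ on
$\mathbb Z/n\mathbb Z$, where $n>jr$. Also the hypothesis $j<g(\Gamma)$ cannot be relaxed, since (\ref{eqham})
fails at every vertex of a directed cycle of length $j\ge2$ with loops added.

Seymour conjectured that a finite reflexive relation with no short cycle has a vertex $v$ with
$|\Gamma^j(v)|\ge1+j(|\Gamma(v)|-1)$. The precise statement is in \cite{Ham}, where the point-symmetric case is
proved. We do not obtain the general case for $j\ge3$, but the regularity of the first few powers is enough.

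\begin{corollary}\label{balls}
Let $\Gamma$ be a reflexive relation on a nonempty set $V$, regular of finite degree $r$, and let
$1\le j<g(\Gamma)$. Suppose that $\Gamma^i$ is regular for $1\le i\le\lceil j/2\rceil$. Then there is a $v\in V$ such that
$$|\Gamma^j(v)|\ge1+j(r-1).$$
\end{corollary}

\begin{proof}
Put $h=\lceil j/2\rceil$, and let $r_i$ be the degree of $\Gamma^i$ for $0\le i\le h$. Corollary \ref{iterated} gives
$r_i\ge r_{i-1}+r-1$ for $1\le i\le h$. Hence $r_i\ge1+i(r-1)$ for $0\le i\le h$. By Corollary \ref{iterated} again,
some $v$ satisfies $|\Gamma^j(v)|\ge r_{j-h}+r_h-1\ge1+j(r-1)$.
\end{proof}

\begin{corollary}\label{corCH}
Let $(V,E)$ be a finite nonempty loopless digraph with girth $g$, in which every vertex has outdegree $r\ge1$.
Suppose that for each $i\le g/2$, the number of vertices at distance $i$ from $x$ does not depend on $x$.
Then $|V|\ge1+r(g-1)$.
\end{corollary}

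\begin{proof}
Apply Corollary \ref{balls} with $j=g-1$ to the relation $(V,E\cup\Delta)$, whose degree is $r+1$.
Here $\lceil j/2\rceil=\lfloor g/2\rfloor$.
\end{proof}

This extends the theorem of \cite{HEJC} on vertex-transitive digraphs. For example, the Caccetta-H\"aggkvist
conjecture holds whenever $E$ is a union of classes of an association scheme, commutative or not. Indeed, every
power of $(V,E\cup\Delta)$ is then a union of classes, and hence is regular.

\begin{thebibliography}{99}

\bibitem{BCW} M. Behzad, G. Chartrand and C. E. Wall, On minimal regular digraphs with given girth,
Fund. Math. 69 (1970), 227--231.

\bibitem{BCCT} R. Bourneuf, P. Charbit, S. Coulomb and S. Thomass\'e, A short proof of Seymour's Second
Neighborhood Conjecture, arXiv:2611.32872 (2026).

\bibitem{CH} L. Caccetta and R. H\"aggkvist, On minimal digraphs with given girth,
Congr. Numer. 21 (1978), 181--187.

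\bibitem{Edm} J. Edmonds, Systems of distinct representatives and linear algebra,
J. Res. Nat. Bur. Standards 71B (1967), 241--245.

\bibitem{Fisher} D. C. Fisher, Squaring a tournament: a proof of Dean's conjecture,
J. Graph Theory 23 (1996), 43--48.

\bibitem{HEJC} Y. O. Hamidoune, An application of connectivity theory in graphs to factorizations of elements
in groups, European J. Combin. 2 (1981), 349--355.

\bibitem{Ham} Y. O. Hamidoune, On iterated image size for point-symmetric relations, arXiv:0704.0459 (2007).

\bibitem{HMos} Y. O. Hamidoune, Extensions of the Moser-Scherck-Kemperman-Wehn Theorem,
arXiv:0902.1680 (2009).

\bibitem{Kak} S. Kakutani, A generalization of Brouwer's fixed point theorem,
Duke Math. J. 8 (1941), 457--459.

\bibitem{Kemp} J. H. B. Kemperman, On complexes in a semigroup, Indag. Math. 18 (1956), 247--254.

\bibitem{OAI} OpenAI, A proof of Seymour's second-neighborhood conjecture, preprint dated 23 September 2026,
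{\tt github.com/openai/math}.

\bibitem{Sea} T. Seacrest, Seymour's second neighborhood conjecture for subsets of vertices,
arXiv:1808.06293 (2018).

\bibitem{Sul} B. D. Sullivan, A summary of results and problems related to the Caccetta-H\"aggkvist conjecture,
arXiv:math/0605646 (2006).

\end{thebibliography}
\end{document}
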